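# Exact Limits of Bistatic Integrated Sensing and Communication Beyond Degraded Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bistatic integrated sensing and communication (ISAC), the sensing receiver estimates the channel state without knowing the transmitted message. The known single-letter capacity-distortion results rely on degradedness or on Gaussian structure. This paper gives exact results that need neither. For real-time estimation, we obtain a single-letter capacity-distortion region for every discrete memoryless channel and every bounded distortion measure. For any bounded lookahead, and also for Markov states, a $k$-letter expression determines the region to within $O((\log k)/k)$. For unlimited lookahead, we solve all less noisy channels under squared error and logarithmic loss. We then show that superposition coding is optimal for all sensing tasks on a less noisy channel, under a mild support condition, if and only if one inequality holds for two channel uses. The inequality holds whenever the communication receiver has a factor-of-two advantage. It fails for some binary channels, so superposition coding is not optimal in general.

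## I. Introduction

Integrated sensing and communication uses one waveform both to carry data and to probe the environment. The two tasks compete for that waveform, and information theory aims to describe the competition exactly. Most models fall into two frameworks.

- In the first, the state varies with time and sensing is measured by an average distortion. The monostatic problem with an independent and identically distributed (i.i.d.) state was solved in [2], [3]. Monostatic tracking of a Markov target is studied in [4].
- In the second, the state is fixed and sensing is measured by a detection error exponent [5].

This paper belongs to the first framework and concerns the bistatic system of Jiao *et al.* [1]. A transmitter sends a codeword to a communication receiver (ComRx), while a separate sensing receiver (SenRx) estimates the state. Unlike in [6], the SenRx knows the codebook but not the message.

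In [1], the capacity-distortion function is given in multi-letter form. A superposition scheme, in which the SenRx decodes part of the message, is shown to be optimal when the sensing channel is degraded. Chen *et al.* [7] treated logarithmic loss under either degradation order, as well as the scalar Gaussian channel. Peng *et al.* [8] treated parallel channels with degraded components and vector Gaussian channels. A relay model appears in [9].

The obstacle to going further is a mismatch between two auxiliary variables. The natural rate bound conditions on the past of the SenRx and the future of the ComRx. The estimator uses both the past and the future of the SenRx. We identify when this mismatch can be removed. The main contributions are as follows.

- For an estimator that works in real time, we find the single-letter capacity-distortion region of **every** channel (Theorem 1). The optimal scheme uses block Markov coding.
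- For any bounded lookahead, with an i.i.d. or Markov state, we give inner and outer bounds that converge at an explicit rate for every channel (Theorem 2).
- In the original model of [1], we prove that superposition coding is optimal for **all less noisy channels** under squared error and logarithmic loss (Theorem 3).
- For less noisy channels and arbitrary distortion measures, we give a **necessary and sufficient** two-letter condition for its optimality (Theorem 4). This also shows that the lower bound of [1] is not always tight.

We do not determine the capacity-distortion function of an arbitrary channel with unlimited lookahead.

Several tools come from earlier work. The rate converse is the standard one for degraded message sets [10], [11]. The block Markov scheme is a form of partial decode-forward [12], and related schemes serve causal decoders in coordination problems [13], [14]. Limited lookahead was studied for source coding in [15]. Exchanging the outputs of ordered channels one at a time follows Nair and Wang [16]. Two-letter inputs were used against superposition coding for three-receiver broadcast channels in [17].

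*Paper organization.* Section II describes the model. Section III presents the results, Section IV works out two examples, and Section V concludes. Longer proofs are in the appendices.

*Notation convention.* We write $X_i^j=(X_i,\dots,X_j)$, $X^j=X_1^j$, and $X^{n\setminus i}=(X^{i-1},X_{i+1}^n)$. Also, $t^+=\max\{t,0\}$, $\bar t=1-t$, $a*b=a\bar b+\bar ab$, and $H_2$ is the binary entropy function. Rates are in bits.

## II. System Model

The channel has finite alphabets $\mathcal X,\mathcal S,\mathcal Y,\mathcal Z$ and a memoryless law $P_{YZ|XS}$. The state is independent of the messages. It is i.i.d. except in Section III-B.

The symbol $Y$ stands for everything the ComRx observes. The model of [1], where the ComRx knows the state, is obtained by including $S$ in $Y$. Our $I(X;Y)$ then equals the $I(X;Y|S)$ of [1]. We write $W_Y$ and $W_Z$ for the channels from $X$ to $Y$ and to $Z$, averaged over the state.

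A $(2^{nR_0},2^{nR_1},n)$ code with *lookahead* $\ell\in\{0,1,\dots,\infty\}$ consists of

1. independent uniform messages $M_0\in[1:2^{nR_0}]$ and $M_1\in[1:2^{nR_1}]$;
2. an encoder $x^n(M_0,M_1)$;
3. a decoder of $(M_0,M_1)$ from $Y^n$, and a decoder of $M_0$ from $Z^n$;
4. estimators $\hat S_i=h_i\big(Z^{\min\{i+\ell,n\}}\big)$ for $i\in[1:n]$.

Unless stated otherwise, the distortion measure $d(s,\hat s)$ takes values in $[0,d_{\max}]$. A triple $(R_0,R_1,D)$ is *achievable* if there are codes with vanishing error probability and

$$\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb E\,d(S_i,\hat S_i)\le D .$$

The *capacity-distortion region* $\mathcal R_\ell$ is the closure of the set of achievable triples, and

$$C_\ell(D)=\max\{R:(0,R,D)\in\mathcal R_\ell\}.$$

The function $C(D)$ of [1] is $C_\infty(D)$. We call $\ell=0$ *real-time estimation*.

For a random variable $B$, define

$$d^*(S|B)=\inf_{\hat s(\cdot)}\mathbb E\,d(S,\hat s(B)),\qquad g(X|B)=I(X;Y|B)-I(X;Z|B).$$

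For $g(X_i|B)$, the outputs are $Y_i$ and $Z_i$.

The *superposition region* $\mathcal R_{\rm SC}$ consists of the nonnegative triples such that, for some $P_{UX}$,

$$
\begin{aligned}
R_0&\le I(U;Z),\\
R_0+R_1&\le\min\{I(U;Z)+I(X;Y|U),\ I(X;Y)\},\\
D&\ge d^*(S|U,Z).
\end{aligned}\tag{1}
$$

It suffices to take $|\mathcal U|\le|\mathcal X|+2$. The scheme of [1, Theorem 3], with rate splitting, shows that $\mathcal R_{\rm SC}\subseteq\mathcal R_\infty$. We write $C_{\rm SC}(D)$ for the corresponding lower bound on $C(D)$.

The channel is *less noisy* if $I(B;Y)\ge I(B;Z)$ for every $P_{BX}$ [18]. This holds whenever $W_Z$ is a degraded version of $W_Y$, and it is a strictly weaker requirement.

## III. Main Results

All converses start from the following lemma.

**Lemma 1.** *Consider codes with vanishing error probability. Let $A$ be a function of $(M_0,M_1)$ that determines $M_0$ and can be decoded from $Z^n$ with vanishing error probability. Put*

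$$V_i=Z^{i-1},\qquad U_i=(A,Z^{i-1},Y_{i+1}^n).$$

*Then $U_i-X_i-(S_i,Y_i,Z_i)$ is a Markov chain and, up to terms $o(n)$,*

$$nR_0\le I(A;Z^n)\le\sum_i I(U_i;Z_i|V_i),\tag{2}$$

$$n(R_0+R_1)\le\sum_i\big[I(X_i;Z_i|V_i)+g(X_i|U_i)\big]=\sum_i\big[I(U_i;Z_i|V_i)+I(X_i;Y_i|U_i)\big],\tag{3}$$

$$n(R_0+R_1)\le\sum_i I(X_i;Y_i).\tag{4}$$

*Proof.* The Markov chain holds because the channel is memoryless. Fano's inequality and the chain rule give (2) and (4). Fano's inequality also gives

$$n(R_0+R_1)=H(A)+H(M_0,M_1|A)\le I(A;Z^n)+I(X^n;Y^n|A)+o(n).$$

Let $T_i=I(X^n;Z^{i-1},Y_i^n|A)$. Then $T_i-T_{i+1}=g(X_i|U_i)$, and summing over $i$ yields

$$I(X^n;Y^n|A)-I(X^n;Z^n|A)=\sum_i g(X_i|U_i).\tag{5}$$

Moreover,

$$I(A;Z^n)+I(X^n;Z^n|A)=I(X^n;Z^n)=\sum_iI(X_i;Z_i|V_i).$$

This proves the inequality in (3). The equality follows from $I(X_i;Z_i|V_i)-I(X_i;Z_i|U_i)=I(U_i;Z_i|V_i)$. ∎

We pass from such sums to single-letter bounds by *time sharing*. That is, we append a uniform time index to the auxiliary variables, bound their cardinalities by the support lemma [11, Appendix C], and let $n\to\infty$ using compactness.

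### A. Real-time estimation over arbitrary channels

**Theorem 1.** *For every channel and every bounded distortion measure, $\mathcal R_0$ is the set of nonnegative triples such that*

$$
\begin{aligned}
R_0&\le I(U;Z|V),\\
R_0+R_1&\le\min\{I(U;Z|V)+I(X;Y|U,V),\ I(X;Y)\},\\
D&\ge d^*(S|V,Z)
\end{aligned}\tag{6}
$$

*for some joint distribution $P_{VUX}P_SP_{YZ|XS}$ with $|\mathcal V|\le|\mathcal X|+2$ and $|\mathcal U|\le|\mathcal X|+1$. In particular,*

$$C_0(D)=\max_{P_{VUX}:\ d^*(S|V,Z)\le D}\ \min\{I(U;Z|V)+I(X;Y|U,V),\ I(X;Y)\}.$$

*Proof.* Achievability is proved in Appendix A.

For the converse, apply Lemma 1 with $A=M_0$. A real-time estimate $\hat S_i$ is a function of $(V_i,Z_i)$, so $\mathbb E\,d(S_i,\hat S_i)\ge d^*(S_i|V_i,Z_i)$. Let $T$ be a uniform time index, and set $V=(T,V_T)$ and $U=U_T$. Since $I(X_T;Y_T|T)\le I(X_T;Y_T)$, the bounds (2)–(4) give (6) up to $o(1)$.

To bound the cardinalities, first reduce $U$ for each value $v$. We preserve $P_{X|V=v}$, $H(Y|U,V=v)$ and $H(Z|U,V=v)$, which requires $|\mathcal X|+1$ values. Then reduce $V$. We preserve $P_X$, $I(U;Z|V)$, $I(X;Y|U,V)$ and $d^*(S|V,Z)$, which requires $|\mathcal X|+2$ values. The resulting region is closed, so the $o(1)$ terms can be dropped. ∎

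**Remark 1.** The layer $V$ is the part of the waveform that the SenRx knows in advance. It depends on data that the SenRx decoded earlier through $U$. It therefore acts as a pilot for the SenRx while still carrying information to the ComRx.

If the channel is less noisy, then $I(U;Z|V)+I(X;Y|U,V)\le I(X;Y|V)$. In that case $C_0$ is the concave envelope of the blind estimation bound of [1], and decoding cannot assist real-time sensing. Example 1 shows that it can assist considerably on other channels.

Lemma 1 also gives the lower bound of [1] an exact meaning on every channel. Call a SenRx *decode-then-filter* if it first reliably decodes some function $A$ of the messages from all of $Z^n$, and then outputs $\hat S_i=h_i(\hat A,Z^i)$.

**Corollary 1.** *For every channel, the capacity-distortion region of decode-then-filter receivers is $\mathcal R_{\rm SC}$.*

*Proof.* The superposition scheme uses such a receiver. Conversely, include $M_0$ in $A$. Replacing $\hat A$ by $A$ changes the distortion by $o(1)$ and makes $\hat S_i$ a function of $(U_i,Z_i)$. Now use Lemma 1, the inequality $I(U_i;Z_i|V_i)\le I(U_i;Z_i)$, and time sharing. ∎

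### B. Bounded lookahead and Markov states

In this subsection the state is a stationary Markov chain whose transition probabilities are all at least $\rho>0$. This includes i.i.d. states, after deleting values of probability zero.

Let $\mathcal G_{k,\ell}$ be the set of nonnegative triples such that

$$
\begin{aligned}
kR_0&\le I(U;Z^k|V),\\
k(R_0+R_1)&\le\min\{I(U;Z^k|V)+I(X^k;Y^k|U,V),\ I(X^k;Y^k)\},\\
kD&\ge\sum_{j=1}^k d^*\big(S_j\,\big|\,V,Z^{\min\{j+\ell,k\}}\big)
\end{aligned}\tag{7}
$$

for some $(V,U,X^k)$ independent of $S^k$. As in Theorem 1, it suffices to take $|\mathcal V|,|\mathcal U|\le|\mathcal X|^k+2$.

**Theorem 2.** *There is a constant $K$, computable from $\rho$, $d_{\max}$ and the alphabet sizes, with the following property. For every channel, every $\ell<\infty$ and every $k\ge2$, we have $\mathcal G_{k,\ell}\subseteq\mathcal R_\ell$. Conversely, every $(R_0,R_1,D)\in\mathcal R_\ell$ satisfies*

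$$\big((R_0-\delta_k)^+,\ (R_1-\delta_k)^+,\ D+\delta_k\big)\in\mathcal G_{k,\ell},\qquad \delta_k=K\,\frac{\ell+\log k}{k}.$$

*Proof.* See Appendices A and B. ∎

For a finite reconstruction alphabet, $\mathcal R_\ell$ can therefore be evaluated to any prescribed accuracy by a finite search.

**Remark 2.** The region $\mathcal R_\infty$ is the closure of $\bigcup_\ell\mathcal R_\ell$. Indeed, by Fano's inequality, a good code of length $k$ gives a nearby point of $\mathcal G_{k,k}$, with $U=M_0$ and $V$ constant. We make no claim about the speed of this convergence in $\ell$.

### C. Less noisy channels under squared error and logarithmic loss

We return to i.i.d. states and to the unlimited lookahead of [1]. We consider two distortion measures.

- *Squared error:* $\mathcal S\subset\mathbb R^r$, the estimate lies in the convex hull of $\mathcal S$, and $d(s,\hat s)=\|s-\hat s\|^2$.
- *Symbol-wise logarithmic loss:* the estimate is a probability mass function (pmf) on $\mathcal S$, and $d(s,\hat s)=-\log\hat s(s)$. Then $d^*(S|B)=H(S|B)$.

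**Theorem 3.** *If the channel is less noisy, then $\mathcal R_\infty=\mathcal R_{\rm SC}$ under squared error and under symbol-wise logarithmic loss. In particular,*

$$C(D)=\max_{P_{UX}:\ d^*(S|U,Z)\le D}\ \big[I(U;Z)+I(X;Y|U)\big].\tag{8}$$

*Proof.* Achievability is (1). Under logarithmic loss, we mix each estimate with a small multiple of the uniform pmf to keep the loss bounded; see also [7, Theorem 1]. The bound $I(X;Y)$ in (1) is redundant because $I(U;Z)\le I(U;Y)$.

For the converse, we first show that any $\mathcal S$-valued $B$ with $B-X-(Y,Z)$ satisfies

$$d^*(B|Y)\le d^*(B|Z).\tag{9}$$

For logarithmic loss, this is the definition of a less noisy channel. For squared error, it is a form of the $\chi^2$ characterization in [19], and a short proof follows.

Work with one coordinate of $B$, centered to have mean zero. Generate $B'\in\{\pm1\}$ from $B$ with $P(B'=1|B)=(1+\epsilon B)/2$. In nats,

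$$I(B';Y)=\tfrac{\epsilon^2}{2}\,\mathbb E\big[\mathbb E[B|Y]^2\big]+O(\epsilon^4),$$

and likewise for $Z$. Since $I(B';Y)\ge I(B';Z)$, letting $\epsilon\to0$ gives $\mathbb E[\mathbb E[B|Y]^2]\ge\mathbb E[\mathbb E[B|Z]^2]$. Summing over coordinates proves (9).

Now apply Lemma 1 with $A=M_0$, and fix $i<j$. Conditionally on $U_j$, we have the Markov chain $S_i-X_j-(Y_j,Z_j)$, and the channels from $X_j$ are still $W_Y$ and $W_Z$. Hence (9) gives

$$d^*(S_i|U_j,Y_j)\le d^*(S_i|U_j,Z_j).$$

The tuples $(U_{j-1},Z_{j-1})$ and $(U_j,Y_j)$ consist of the same variables. Chaining these inequalities over $j=i+1,\dots,n$ gives

$$d^*(S_i|U_i,Z_i)\le d^*(S_i|M_0,Z^n)\le\mathbb E\,d(S_i,\hat S_i).$$

So the auxiliary variable of the rate bound also meets the distortion constraint, although it does not contain $Z_{i+1}^n$. Lemma 1 and time sharing give (1). ∎

### D. A necessary and sufficient condition for superposition coding

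For other distortion measures, such as Hamming distortion, (9) can fail. We now determine exactly when superposition coding remains optimal.

Send a pair $(X_1,X_2)\sim P$ through two independent channel uses, and define

$$J(P)=I(Y_1;Y_2)+I(Z_1;Z_2)-I(Y_1;Z_2)-I(Z_1;Y_2).\tag{10}$$

This quantity depends only on $P$, $W_Y$ and $W_Z$. For $B\in\{Y_2,Z_2\}$ we have $g(X_1|B)=g(X_1)-I(Y_1;B)+I(Z_1;B)$. Therefore

$$g(X_1|Z_2)-g(X_1|Y_2)=J(P).\tag{11}$$

A *sensing task* for $(W_Y,W_Z)$ is a finite state alphabet, a law $P_SP_{YZ|XS}$ that induces these two channels, and a bounded distortion measure.

**Theorem 4.** *Let $(W_Y,W_Z)$ be less noisy. Suppose that some output $z_0$ satisfies $0<W_Z(z_0|x)<1$ for all $x$. Then the following are equivalent:*

1. *$J(P)\ge0$ for every pmf $P$ on $\mathcal X^2$.*
2. *$\mathcal R_\infty=\mathcal R_{\rm SC}$ for every sensing task.*
3. *$C(D)=C_{\rm SC}(D)$ for all $D$, for every sensing task with Hamming distortion.*

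*Statement 1 implies statement 2 for any pair of channels, without the two hypotheses.*

*Proof.* Statement 2 clearly implies statement 3. Appendix C shows that statement 3 fails whenever statement 1 fails.

Assume statement 1. Apply Lemma 1 with $A=M_0$, and put $U_i'=(M_0,Z^{n\setminus i})$. We transform $U_i$ into $U_i'$ by replacing $Y_j$ with $Z_j$, for one $j>i$ at a time.

Consider one such step, and condition on the other components of the auxiliary variable. The pair $(X_i,X_j)$ then has some pmf $P$, and the outputs at times $i$ and $j$ come from two independent channel uses. By (11), the step changes $g(X_i|\cdot)$ by an average of values $J(P)\ge0$. Hence

$$g(X_i|U_i)\le g(X_i|U_i').$$

Since $I(X_i;Z_i|V_i)\le I(X_i;Z_i)$, inequality (3) now gives, up to $o(n)$,

$$n(R_0+R_1)\le\sum_i\big[I(X_i;Z_i)+g(X_i|U_i')\big]=\sum_i\big[I(U_i';Z_i)+I(X_i;Y_i|U_i')\big].$$

Also, $I(M_0;Z^n)\le\sum_iI(U_i';Z_i)$, and $\hat S_i$ is a function of $(U_i',Z_i)$. Together with (4) and time sharing, these bounds give (1). ∎

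Thus two channel uses decide the question for all block lengths and all sensing tasks.

**Corollary 2.** *We have $\mathcal R_\infty=\mathcal R_{\rm SC}$ for every sensing task in each of the following cases:*

- *(a) one of $W_Y,W_Z$ is a degraded version of the other;*
- *(b) $I(B;Y)\ge2I(B;Z)$ for every $P_{BX}$.*

*Proof.* In case (a), $J$ is symmetric in $Y$ and $Z$, so we may take $X-Y-Z$. Then $J(P)=I(Y_1;Y_2|Z_1,Z_2)\ge0$. In case (b), take $B=Y_1$ at time 2 and $B=Y_2$ at time 1. Each of $I(Y_1;Z_2)$ and $I(Z_1;Y_2)$ is then at most $\frac12I(Y_1;Y_2)$, so $J(P)\ge0$. ∎

Case (a) recovers [1, Theorem 6]. The hypothesis in case (b) is a strongly less noisy order in the sense of [20].

## IV. Numerical Examples

### A. Example 1

The input $X=(X_a,X_b)$ consists of two bits sent on independent subchannels. The ComRx receives them through erasure channels with success probabilities $\eta_a$ and $\eta_b$. The SenRx receives $X_b$ with probability $\theta_b$ and an erasure otherwise; call this output $Z_b$.

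On subchannel $a$, the state $S$ equals $\varnothing$ with probability $\theta_a$, and the SenRx then receives $X_a$. Otherwise $S$ is a uniform bit, and the SenRx receives $X_a\oplus S$, marked as an echo. The distortion is Hamming. Let $\eta_a>\theta_a$ and $\eta_b<\theta_b$, so that neither receiver is less noisy than the other.

**Corollary 3.** *For $\alpha=D/\bar\theta_a\in[0,1/2]$,*

$$C_0(D)=\min\{\eta_a+\eta_b,\ \eta_aH_2(\alpha)+\theta_b\}.$$

*Proof.* For achievability, take $X$ uniform, $U=X_b$, and $V=X_a\oplus\mathrm{Bern}(\alpha)$ in Theorem 1.

For the converse, $I(X;Y)\le\eta_a+\eta_b$. Both $Y$ and $Z$ are degraded versions of $(Y_a,Z_b)$, so

$$I(U;Z|V)+I(X;Y|U,V)\le I(X;Y_a,Z_b|V)\le\theta_b+\eta_aH(X_a|V,Z_b).$$

The distortion constraint says that $X_a$ can be guessed from $(V,Z_b)$ with error probability at most $\alpha$. Fano's inequality gives $H(X_a|V,Z_b)\le H_2(\alpha)$. ∎

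For comparison, [8, Theorem 1] gives

$$C(D)=\min\{\eta_a+\eta_b,\ \theta_a+(\eta_a-\theta_a)H_2(\alpha)+\theta_b\}.$$

Take $(\eta_a,\eta_b,\theta_a,\theta_b)=(0.8,0.2,0.3,0.6)$. The smallest distortions at the full rate of one bit are as follows.

| Receiver | Distortion |
|---|---|
| Blind estimation | 0.350 |
| Optimal real-time estimation | 0.077 |
| Unlimited lookahead | 0.022 |

Most of the benefit of decoding is available without any lookahead.

### B. Example 2

Let $W_Y$ be a binary erasure channel with success probability $\eta$. Let $Z=X\oplus S$ with $S\sim\mathrm{Bern}(q)$, and put $s=1-2q\in(0,1)$. Then $W_Z$ is degraded if and only if $\eta\ge s$, and the channel is less noisy if and only if $\eta\ge s^2$ [11, Example 5.4].

**Corollary 4.** *Under squared error, for $\eta\ge s^2$ and $0\le D\le q\bar q$, the function $C(D)$ is the upper concave envelope of the curve*

$$\alpha\mapsto\left(\frac{\alpha\bar\alpha\,q\bar q}{(\alpha*q)(1-\alpha*q)},\ \ 1-H_2(\alpha*q)+\eta H_2(\alpha)\right),\qquad 0\le\alpha\le\tfrac12 .$$

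*Proof.* In (8), let $\alpha_u=\min_xP(x|u)$. Given $U=u$, the distortion is the first coordinate at $\alpha_u$. The rate equals $H(Z)+\mathbb E[\eta H_2(\alpha_U)-H_2(\alpha_U*q)]$. Flipping $X$ by a uniform bit that is included in $U$ gives $H(Z)=1$ and changes nothing else. ∎

The less noisy threshold gives $I(B;Z)\le s^2I(B;X)=(s^2/\eta)I(B;Y)$. Hence Corollary 2(b) covers every sensing task once $\eta\ge2s^2$.

For instance, let $q=0.45$. Degradedness requires $\eta\ge0.1$. Corollary 2 requires only $\eta\ge0.02$, and Theorem 3 requires only $\eta\ge0.01$.

**Corollary 5.** *For each $s\in(0,1)$ there is $\eta'>s^2$ such that, for $s^2\le\eta<\eta'$, some sensing task with Hamming distortion has $C(D)>C_{\rm SC}(D)$.*

*Proof.* Use the alphabet $\{\pm1\}$ and work in nats. Let

$$e(m)=\tfrac12\sum_{x=\pm1}(1+mx)\ln(1+mx).$$

Two signs with means $m_1,m_2$ and covariance $c$ have joint pmf $\frac14[(1+m_1x_1)(1+m_2x_2)+cx_1x_2]$. Expand $(1+t)\ln(1+t)-t=\sum_{k\ge2}(-t)^k/(k(k-1))$. For $|c|<(1-|m_1|)(1-|m_2|)$, their mutual information is then

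$$\sum_{k\ge2}\frac{(-c)^k\,e^{(k)}(m_1)\,e^{(k)}(m_2)}{k!\,(k-2)!}.$$

Let $X_1,X_2$ both have mean $m$ and have covariance $c$. Passing one of them through $W_Z$ multiplies its mean and the covariance by $s$. Passing it through $W_Y$ multiplies the mutual information by $\eta$. With $\varphi(m)=\eta e(m)-e(sm)$, we obtain

$$J(P)=\sum_{k\ge2}\frac{(-c)^k\,\varphi^{(k)}(m)^2}{k!\,(k-2)!}.$$

At $\eta=s^2$ we have $\varphi''(m)=\kappa m^2+O(m^4)$, where $\kappa=s^2(1-s^2)$. Choosing $c=4m^2$ gives

$$J(P)=\Big(8-\tfrac{128}{3}+\tfrac{64}{3}\Big)\kappa^2m^8+O(m^{10})=-\tfrac{40}{3}\kappa^2m^8+O(m^{10}).$$

This is negative for small $m\ne0$. By continuity it stays negative when $\eta$ is increased slightly. Theorem 4 completes the proof. ∎

On these channel pairs, superposition coding is optimal for every squared-error task but not for every Hamming task.

## V. Conclusion

We characterized the bistatic capacity-distortion region of every discrete memoryless channel under real-time estimation, and approximated it at an explicit rate under bounded lookahead and Markov states. With unlimited lookahead, we solved the less noisy class under squared error and logarithmic loss. For general distortion measures on that class, a two-letter inequality decides whether superposition coding is always optimal. By Corollary 1, any scheme that improves on superposition coding must use future observations for more than reliable decoding. The scheme of Appendix C does so by correlating pairs of inputs.

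## Appendix A: Achievability in Theorems 1 and 2

Fix $P_{VUX}$, an estimator $\hat s(v,z)$, and rates satisfying (6). Put

$$R_c=\max\{R_0,\ R_0+R_1-I(X;Y|U,V)\},\qquad R_p=R_0+R_1-R_c\ge0 .$$

Then

$$R_c\le I(U;Z|V),\qquad R_p\le I(X;Y|U,V),\qquad R_c+R_p\le I(X;Y).\tag{12}$$

Decrease each positive rate slightly. A layer of rate zero needs no decoding. The layer of rate $R_c$ carries $M_0$ and part of $M_1$, and the layer of rate $R_p$ carries the rest.

*a) Codebook generation.* Use $b$ blocks of length $m$, with an independent codebook for each block. For $c',c\in[1:2^{mR_c}]$ and $p\in[1:2^{mR_p}]$, generate

- $v^m(c')$ i.i.d. from $P_V$;
- $u^m(c',c)$ from $P_{U|V}$, given $v^m(c')$;
- $x^m(c',c,p)$ from $P_{X|UV}$, given these two sequences.

*b) Encoding.* The messages are $(c_j,p_j)$ for $j<b$, and $c_0=c_b=p_b=1$. In block $j$, send $x^m(c_{j-1},c_j,p_j)$.

*c) Estimation.* When block $j$ begins, the SenRx holds an estimate $\hat c_{j-1}$. At position $i$ of the block it outputs $\hat s(v_i(\hat c_{j-1}),z_i)$. This uses no future observation.

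*d) Decoding.* At the end of block $j$, the SenRx finds the unique $c$ for which $(v^m(\hat c_{j-1}),u^m(\hat c_{j-1},c),z^m)$ is jointly typical. The ComRx decodes backward. Knowing $c_j$, it finds the unique pair $(c_{j-1},p_j)$ whose three codewords are jointly typical with the output of block $j$.

*e) Analysis of the probability of error.* Consider the first error at each receiver. The true codewords are jointly typical with the outputs with high probability. By the packing lemma [11, Lemma 3.1], the three conditions in (12) control, respectively:

- a wrong $c_j$ at the SenRx;
- a wrong $p_j$ with the correct $c_{j-1}$ at the ComRx;
- a wrong $c_{j-1}$ at the ComRx.

So the error probability $P_e$, averaged over codebooks, is at most some $\epsilon_m$ with $0<\epsilon_m\to0$.

*f) Analysis of the expected distortion.* With the true $c_{j-1}$ in place of $\hat c_{j-1}$, the distortion averaged over codebooks is exactly $\mathbb E\,d(S,\hat s(V,Z))$. Decoding errors add at most $d_{\max}\epsilon_m$.

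Choose a codebook for which the distortion plus $P_e/\sqrt{\epsilon_m}$ is at most its average. This codebook has vanishing error probability and the required distortion. Letting $m\to\infty$ and then $b\to\infty$ proves achievability in Theorem 1.

For Theorem 2, treat a frame of $k$ symbols as one letter, and use the estimators in (7). They have lookahead at most $\ell$. The state frames form a stationary mixing chain that is independent of the i.i.d. codeword letters. Hence the true codewords are jointly typical with the outputs by the ergodic theorem. The packing lemma allows arbitrarily distributed outputs, and every frame has the stationary state law. Steps e) and f) therefore apply unchanged. ∎

## Appendix B: Converse in Theorem 2

Constants in $O(\cdot)$ depend only on $\rho$, $d_{\max}$ and the alphabet sizes. Let $w=2\lceil(\ln k)/\rho\rceil$, so that $(1-\rho)^{w/2}\le1/k$. If $k\le2w+\ell$, the claim is trivial for $K$ large enough that $\delta_k\ge\max\{\log|\mathcal X|,d_{\max}\}$. Assume therefore that $k>2w+\ell$.

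Pad the code to length $n=mk$, and extend the state chain to all integer times. Write $\mathbf X_t,\mathbf Y_t,\mathbf Z_t$ for the symbols of frame $t$. Let $\sigma_t$ be the state just before frame $t$, and let $G_t$ be the first $w$ inputs of that frame. Define

$$U_t^\circ=(M_0,\mathbf Z^{t-1},\mathbf Y_{t+1}^m),\qquad V_t=(\mathbf Z^{t-1},\sigma_t,G_t),\qquad U_t=(U_t^\circ,\sigma_t,G_t).$$

Let $\tilde{\mathbf Y}_t,\tilde{\mathbf Z}_t$ be outputs generated from $\mathbf X_t$ with fresh noise and a fresh stationary state sequence. Then $(V_t,U_t,\mathbf X_t,\tilde{\mathbf Y}_t,\tilde{\mathbf Z}_t)$ has a distribution allowed in (7).

*a) Comparison of entropies.* Let $\Gamma$ be the transition matrix and $\pi$ its stationary pmf. Then $\pi(s)\ge\rho$ and $|\Gamma^j(s,s')-\pi(s')|\le(1-\rho)^j$.

Condition on the messages and on all states and outputs outside frame $t$. Let $s$ and $s'$ be the two states adjacent to the frame. The conditional pmf of the inner states $s_{w+1}^{k-w}$, divided by their stationary pmf, is

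$$\frac{\Gamma^{w+1}(s,s_{w+1})}{\pi(s_{w+1})}\cdot\frac{\Gamma^{w+1}(s_{k-w},s')}{\Gamma^{k+1}(s,s')}\ \ge\ \frac{(1-a)^2}{1+a}\ \ge\ 1-3a,\qquad a=\frac1{\rho k}.$$

So the true and fresh outputs can be coupled to agree on positions $w+1,\dots,k-w$, except with probability at most $3/(\rho k)$. Under this coupling, Fano's inequality bounds both $H(\mathbf Z_t|\tilde{\mathbf Z}_t)$ and $H(\tilde{\mathbf Z}_t|\mathbf Z_t)$ by $1+(2w+3/\rho)\log|\mathcal Z|$. Hence, for any function $B$ of the conditioning variables,

$$|H(\mathbf Z_t|B)-H(\tilde{\mathbf Z}_t|B)|=O(\log k),\tag{13}$$

and likewise for $\mathbf Y_t$. Adding $(\sigma_t,G_t)$ to the conditioning also changes an entropy by only $O(\log k)$.

*b) Rates.* The telescoping argument of (5), applied to entropies, gives

$$H(Y^n|M_0)-H(Z^n|M_0)=\sum_t\big[H(\mathbf Y_t|U_t^\circ)-H(\mathbf Z_t|U_t^\circ)\big].$$

Fano's inequality then gives, up to $o(n)$,

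$$
\begin{aligned}
nR_0&\le\sum_t\big[H(\mathbf Z_t|\mathbf Z^{t-1})-H(\mathbf Z_t|U_t^\circ)\big],\\
n(R_0+R_1)&\le I(M_0;Z^n)+I(X^n;Y^n|M_0)\\
&=\sum_t\big[H(\mathbf Z_t|\mathbf Z^{t-1})-H(\mathbf Z_t|U_t^\circ)+H(\mathbf Y_t|U_t^\circ)-H(\mathbf Y_t|X^n,\mathbf Y^{t-1})\big],\\
n(R_0+R_1)&\le\sum_t\big[H(\mathbf Y_t)-H(\mathbf Y_t|X^n,\mathbf Y^{t-1})\big].
\end{aligned}
$$

By step a), the three summands equal, up to $O(\log k)$,

$$I(U_t;\tilde{\mathbf Z}_t|V_t),\qquad I(U_t;\tilde{\mathbf Z}_t|V_t)+I(\mathbf X_t;\tilde{\mathbf Y}_t|U_t),\qquad I(\mathbf X_t;\tilde{\mathbf Y}_t).$$

*c) Distortion.* Condition on $V_t=v$. The first $w$ inputs of the frame are now fixed, and the remaining inputs are independent of the states in the frame. The true and fresh models differ only in the initial law of the state chain.

Fix $j$ with $w<j\le k-\ell$. The code estimates the $j$th state from $V_t$ and the first $j+\ell$ outputs of the frame. Its distortion is therefore at least $\mathbb E\,r(\Pi)$, where

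- $\Pi$ is the posterior pmf of the $w$th state given $v$ and the first $w$ outputs;
- $r(\mu)$ is the least distortion attainable from outputs $w+1,\dots,j+\ell$ when the $w$th state has pmf $\mu$.

In the fresh model, the least distortion is $\mathbb E\,r(\tilde\Pi)$, with the same function $r$. This function is $d_{\max}$-Lipschitz in total variation.

Couple the two chains so that they merge within $w/2$ steps, except with probability at most $1/k$. Use the same channel noise after they merge. On success, the outputs at positions $w/2+1,\dots,w$ agree.

Given these outputs and the state at position $w/2$, the state evolves with kernels of the form

$$\frac{\Gamma(s,s')\beta(s')}{\sum_{s''}\Gamma(s,s'')\beta(s'')}\ \ge\ \rho\,\frac{\beta(s')}{\sum_{s''}\beta(s'')},$$

where $\beta$ is the likelihood of the remaining outputs. Each kernel contracts total variation by a factor $1-\rho$. This is the standard forgetting argument for filters [21].

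The conditional pmfs of the $w$th state, for different states at position $w/2$, are thus within $1/k$ of each other. Both $\Pi$ and $\tilde\Pi$ are mixtures of these pmfs. Consequently,

$$\mathbb E\,r(\tilde\Pi)\le\mathbb E\,r(\Pi)+2d_{\max}/k .$$

Each of the other $w+\ell$ positions costs at most $d_{\max}$. So the distortion sum in (7), evaluated for the fresh frame, exceeds the code's total distortion on that frame by at most $(w+\ell+2)d_{\max}$.

Time sharing over $t$, division by $k$, and $n\to\infty$ complete the proof. ∎

## Appendix C: Necessity in Theorem 4

Suppose that $J(P)<0$ for some $P$. Put $\nu=|\mathcal X|^{-2}$ and fix $0<\delta<\nu|J(P)|/2$. We construct a Hamming task for which a two-letter scheme beats $C_{\rm SC}$.

*a) A convex function.* Let $\pi$ be the output pmf of $W_Z$ under the uniform input, and let $\gamma(x)=D(W_Z(\cdot|x)\|\pi)$. For an input pmf $p$, let $g(p)$ be the value of $I(X;Y)-I(X;Z)$. The function $g$ is concave [22], because $g(X)-g(X|B)=I(B;Y)-I(B;Z)\ge0$. Hence

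$$F(p)=-g(p)-\langle\gamma,p\rangle$$

is convex and continuous.

For any $P_{UX}$, write $p_U=P_{X|U}(\cdot|U)$. Since $I(X;Z)=\mathbb E\gamma(X)-D(P_Z\|\pi)$,

$$I(U;Z)+I(X;Y|U)=I(X;Z)+g(X|U)\le-\mathbb EF(p_U).\tag{14}$$

Approximate $F$ from below by a maximum $\tilde F$ of finitely many affine functions, with $F-\delta\le\tilde F\le F$. After rescaling, we can write

$$\tilde F(p)=\alpha+\beta\max_{a\in\mathcal A}\langle u_a,p\rangle,\qquad\beta>0,\quad u_a\in[\tfrac12,1]^{\mathcal X}.$$

*b) The sensing task.* Let $\omega(x)=W_Z(z_0|x)$. Choose $\theta>0$ so that $\theta(|\mathcal A|+1)<\min\{\omega(x),1-\omega(x)\}$ for all $x$. The state alphabet has three kinds of values.

| State | Probability | Probability of $z_0$ given input $x$ |
|---|---|---|
| each $a\in\mathcal A$ | $\theta$ | $u_a(x)$ |
| one state $\circ$ | $\theta$ | $0$ |
| $N$ filler states | equal shares of the rest | $f(x)$ |

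Here $N$ is large enough that each filler state has probability at most $\theta/2$, and

$$f(x)=\frac{\omega(x)-\theta\sum_au_a(x)}{1-\theta(|\mathcal A|+1)}\in[0,1].$$

When $Z\ne z_0$, draw $Z$ from $W_Z(\cdot|x)$ conditioned on $Z\neq z_0$. Averaged over the state, this channel is exactly $W_Z$. Draw $Y$ from $W_Y(\cdot|x)$ independently of the state. Revealing the state to the ComRx then changes nothing, so the construction also applies to the model of [1].

Let $X\sim p$. After any output $z\ne z_0$, the state $\circ$ is a most likely state. These outputs contribute $\theta$ to the probability of a correct guess. After $z_0$, some $a\in\mathcal A$ is most likely, because $\theta\langle u_a,p\rangle\ge\theta/2$. The least Hamming distortion is therefore

$$L(p)=1-\theta-\theta\max_a\langle u_a,p\rangle .$$

Thus $\tilde F=c-\lambda L$, where $\lambda=\beta/\theta>0$ and $c$ is a constant.

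Since $d^*(S|U,Z)=\mathbb EL(p_U)$, inequality (14) and $F\ge\tilde F$ give, for every feasible $D$,

$$C_{\rm SC}(D)\le\lambda D-c.\tag{15}$$

*c) A two-letter scheme.* Define $(U,X_1,X_2)$ as follows.

- With probability $\nu$, set $U=\star$ and draw $(X_1,X_2)\sim P$.
- Otherwise, draw $(X_1,X_2)$ from the pmf $\nu(1-P(x_1,x_2))/(1-\nu)$ and set $U=(X_1,X_2)$.

Then $(X_1,X_2)$ is uniform on $\mathcal X^2$. Apply (1) to the channel whose letters are pairs of symbols. The less noisy property, used twice, gives $I(U;Y_1,Y_2)\ge I(U;Y_1,Z_2)\ge I(U;Z_1,Z_2)$. So the first term of the minimum in (1) is the smaller one.

Let $p_1$ be the posterior pmf of $X_1$ given $(U,Z_2)$, and $p_2$ that of $X_2$ given $(U,Z_1)$. The scheme achieves the distortion

$$D=\tfrac12\,\mathbb E[L(p_1)+L(p_2)].$$

By (5) with $n=2$, and then (11), its rate $R$ satisfies

$$
\begin{aligned}
2R&=I(X_1,X_2;Z_1,Z_2)+g(X_1|U,Y_2)+g(X_2|U,Z_1)\\
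&=\mathbb E[\gamma(X_1)+\gamma(X_2)]+g(X_1|U,Z_2)+g(X_2|U,Z_1)-\nu J(P)\\
&=-\mathbb E[F(p_1)+F(p_2)]+\nu|J(P)|.
\end{aligned}
$$

The second line uses that the inputs are independent and uniform, and that $J$ vanishes on point masses. Finally, $F\le\tilde F+\delta$ and (15) give

$$C(D)\ \ge\ R\ \ge\ \lambda D-c-\delta+\tfrac{\nu}{2}|J(P)|\ >\ \lambda D-c\ \ge\ C_{\rm SC}(D).$$

Hence statement 3 of Theorem 4 fails. ∎
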